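\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=20truemm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathcal B}
\newcommand{\XX}{\mathcal X}
\newcommand{\LF}{L(\mathbf F_\infty)}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\na}{\mathrm{na}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{On the isomorphism classes of free Poisson von Neumann algebras}
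\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the free Poisson factors $\Gamma(M,\varphi)$ up to isomorphism when $M$ is injective and $\varphi$ is a strictly semifinite weight, finite or infinite, with nontrivial centralizer. The almost periodic summand of $(M,\varphi)$ contributes only its point spectrum. The complementary summand is remembered together with its weight, up to stabilization and a scalar. In particular, such a factor is a free Araki--Woods factor exactly when $\varphi$ is almost periodic. Without injectivity, we prove a free absorption theorem and obtain free product decompositions for infinite weights. As an application, the free product of $\LF$ with $n$ copies of an injective factor remembers $n$ whenever the state is not almost periodic.
\end{abstract}

\tableofcontents

\section{Introduction}

The free Gaussian functors of Voiculescu \cite{VDN92} and Shlyakhtenko \cite{Shl97} attach a von Neumann algebra to a Hilbert space with a modular structure. Yang \cite{Yan25} introduced a Poisson counterpart $\Gamma(M,\varphi)$, whose input is a von Neumann algebra $M$ with a normal semifinite faithful (n.s.f.) weight $\varphi$. The main theorem of \cite{Yan25} shows that $\Gamma(M,\varphi)$ is a factor precisely when $\varphi(1)\ge1$ and $M\ne\CC$, and finds its possible types. For finite weights it also expresses $\Gamma(M,\varphi)$ through free products. It gives no such expression when $\varphi(1)=\infty$, and it does not decide which of these factors are isomorphic. We address both questions for \emph{strictly semifinite} weights, those which remain semifinite on their centralizer $M_\varphi$. Every finite weight is of this kind.

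All von Neumann algebras have separable preduals. The symbol $\simeq$ denotes a weight preserving isomorphism, while ``isomorphic'' carries no condition on weights. To a strictly semifinite $\varphi$ we attach three objects.
\begin{itemize}
\item The group $G=G(\varphi)\subseteq\RR_+^\times$ generated by the eigenvalues of $\Delta_\varphi$.
\item The complement $M_\na$ of the largest direct summand of $M$ on which $\varphi$ is almost periodic. We use it through the \emph{stabilization}, defined for any pair by
\[
(\widehat M,\widehat\varphi)=\big(M\bar\otimes B(\ell^2(G)\otimes\ell^2),\ \varphi\otimes\Tr(h_G\,\cdot)\big),\qquad h_G(\delta_g\otimes\xi)=g\,\delta_g\otimes\xi .
\]
\item The \emph{defect} $d_\varphi$, a central element of the algebra $M^\ap$ generated by the eigenoperators of $\sigma^\varphi$. On a type I factor summand of $M^\ap$ where $\varphi=\Tr(h\,\cdot)$, it equals $\min\{1,\Tr(h^{-1})\}$. Elsewhere it equals $1$. We also regard its restriction to $M_\na$ as an element of $\widehat M_\na$.
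\end{itemize}
Let $T_G$ be the almost periodic free Araki--Woods factor with point spectrum $G$, with $T_{\{1\}}=\LF$. Our main result is the following.

\begin{thm*}
Let $\varphi$ be a strictly semifinite weight on $M$ with $\varphi(1)\ge1$ and $M_\varphi\ne\CC$, and let $G=G(\varphi)$.
\begin{enumerate}
\item (Free absorption) $\Gamma(M,\varphi)\simeq\Gamma(M,\varphi)*T_G$. If a projection $p\in M_\varphi$ has weight $1$ and central support $1$ in $M^\ap$, then $\Gamma(M,\varphi)\simeq(pMp,\varphi)*T_G$.
\item (Almost periodic weights) Let $M$ be injective. Then $\Gamma(M,\varphi)$ is isomorphic to a free Araki--Woods factor if and only if $\varphi$ is almost periodic, and in that case $\Gamma(M,\varphi)\simeq T_G$.
\item (Classification) Let $M$ and $N$ be injective, and let $\psi$ be any n.s.f.\ weight on $N$. Then $\Gamma(M,\varphi)$ and $\Gamma(N,\psi)$ are isomorphic if and only if
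\begin{enumerate}[(a)]
\item $\psi$ is strictly semifinite, $\psi(1)\ge1$, $N_\psi\ne\CC$ and $G(\psi)=G$;
\item there are $t>0$ and an isomorphism $\beta:\widehat M_\na\to\widehat N_\na$ with $\widehat\psi\circ\beta=t\widehat\varphi$ and $\beta(d_\varphi)=d_\psi$.
\end{enumerate}
There is an isomorphism preserving the vacuum states if and only if these conditions hold with $t=1$.
\end{enumerate}
\end{thm*}

If $\varphi(1)<1$, then $\Gamma(M,\varphi)$ is isomorphic to $\Gamma(M,\varphi/\varphi(1))\oplus\CC$ \cite{Yan25}, so the assumption $\varphi(1)\ge1$ loses nothing. The defect is trivial for states and for weights with diffuse centralizer, but it cannot be omitted in general (Example \ref{eg}).

The free group factors are now known to be isomorphic \cite{Ope26}. The next corollary shows that free products of injective factors behave in the opposite way once the states are not almost periodic.

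\begin{cor*}
Let $\varphi,\psi$ be faithful normal states on injective factors $M,N\neq\CC$.
\begin{enumerate}
\item If $\varphi$ is not almost periodic, the factors $(M,\varphi)^{*n}*\LF$, $1\le n\le\infty$, are pairwise non-isomorphic.
\item If $M_\varphi=\CC$ and $N_\psi=\CC$, then $(M,\varphi)*\LF$ and $(N,\psi)*\LF$ are isomorphic if and only if $(M,\varphi)\simeq(N,\psi)$.
\end{enumerate}
\end{cor*}

Two cases are not settled here. When $\varphi$ is finite and $M_\varphi=\CC$, we classify $\Gamma(M,\varphi)$ only up to state preserving isomorphism (Corollary \ref{ergodic}). We also do not compare two weights when neither is strictly semifinite.

On the almost periodic side, the closest earlier results are those of Houdayer \cite{Hou07} and Hartglass and Nelson \cite{HN21}. They identify free products of finite dimensional algebras, and of certain infinite dimensional ones, with free Araki--Woods factors. Our manipulations of circular elements follow the ideas of \cite{Dyk93,Shl97,Shl99,HN20}. We use the preprint \cite{Ope26} once, in Proposition \ref{absorb}.

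On the rigidity side, Houdayer, Shlyakhtenko and Vaes \cite{HSV19} showed that a non-injective centralizer locates the state in free Araki--Woods factors and in free products of injective algebras. They deduced that such a free product with non-injective centralizer can be a free Araki--Woods factor only if the states are almost periodic. They also proved that certain free products remember their almost periodic free component. Proposition \ref{state} is the free Poisson version of their result on states. Its proof is a boundary argument in the spirit of \cite{Oza04}; see \cite{Iso26} for $q$-Araki--Woods factors. Lemma \ref{kill} extends the theorem of Boutonnet and Houdayer \cite{BH16} on injective modular invariant subalgebras, using invariant states as in \cite{BC15}. The main new step is Proposition \ref{recover}, which reconstructs the injective algebra and its weight from the vacuum state.

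Section 2 collects preliminaries. Section 3 realizes $\Gamma(M,\varphi)$ as a corner of an amalgamated free product, and Section 4 constructs the isomorphisms. Sections 5 and 6 recover the vacuum state and then the weight. Section 7 completes the proofs.

\section{Preliminaries}

We write $E_Q$ for the weight preserving expectation onto a subalgebra $Q$. Weights obtained from $\varphi$ by restriction, direct sums or composition with expectations are again called $\varphi$. Corners carry the normalized state when they are compared with probability spaces.

\subsection{Free Poisson algebras}

We recall what we need from \cite{Yan25}. Let $H=L^2(M,\varphi)$, let $\FF=\FF(H)$ be the full Fock space, and view $\mathfrak A=\mathfrak n_\varphi\cap\mathfrak n_\varphi^*$ inside $H$. The algebra $\Gamma(M,\varphi)$ is generated by
\[
X(x)=\ell(x)+\ell(x^*)^*+\Lambda(x),\qquad x\in\mathfrak A,
\]
where $\Lambda(x)$ kills $\Omega$ and acts by $x$ on the first tensor factor. The elements $X(x)$ with $x\in\mathfrak m_\varphi$ already generate it. The vacuum state $\varphi_\Omega$ is faithful, and $\Delta_\Omega^{it}=\FF(\Delta_\varphi^{it})$. The commutant is generated by the analogous right field operators $X_r(\eta)$.

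For $x\in\mathfrak m_\varphi$ put $Y(x)=X(x)+\varphi(x)$. The free cumulants are
\[
R_n(Y(x_1),\dots,Y(x_n))=\varphi(x_1\cdots x_n).
\]
Hence $\Gamma$ turns direct sums into free products. If $\varphi$ is a state, then $\Gamma(M,\varphi)\simeq L(\ZZ)*(M,\varphi)$.

The \emph{Wick word} $\Psi(x_1\otimes\dots\otimes x_n)$ is the element of $\Gamma(M,\varphi)$ sending $\Omega$ to $x_1\otimes\dots\otimes x_n$. It equals
\begin{equation}\label{wick}
\sum_{s=0}^n\ell(x_1\otimes\dots\otimes x_s)\,\ell(x_n^*\otimes\dots\otimes x_{s+1}^*)^*
+\sum_{s=1}^n\ell(x_1\otimes\dots\otimes x_{s-1})\,\Lambda(x_s)\,\ell(x_n^*\otimes\dots\otimes x_{s+1}^*)^*,
\end{equation}
and it satisfies
\begin{equation}\label{rec}
\Psi(x_1\otimes\cdots)=X(x_1)\Psi(x_2\otimes\cdots)-\varphi(x_1x_2)\Psi(x_3\otimes\cdots)-\Psi(x_1x_2\otimes x_3\otimes\cdots).
\end{equation}
There is a largest central projection $z_s$ of $M_\varphi$ such that $\varphi$ is semifinite on $M_\varphi z_s$. All eigenvectors of $\Delta_\varphi$ lie in $z_sHz_s$.

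We also use two results on free products. First, the interpolated free group factors $L(\mathbf F_s)$, $1<s\le\infty$, are all isomorphic \cite{Ope26}. Second, for any $(P,\omega)$ the subfactor $\LF$ has trivial relative commutant in $(P,\omega)*\LF$, and this free product is of type III unless $\omega$ is tracial \cite{Ued11}.

\subsection{Strictly semifinite weights}

Let $\varphi$ be strictly semifinite. An element $v$ has \emph{eigenvalue} $\lambda$ if $\sigma_t^\varphi(v)=\lambda^{it}v$, and then $\varphi(vv^*)=\lambda\varphi(v^*v)$. Let $\PP(M)$ be the set of nonzero projections of finite weight in $M_\varphi$. An element is \emph{finitely supported} if it lies in $pMp$ for some $p\in\PP(M)$.

Put $A=M^\ap$ and $M^\circ=\ker E_A$. The eigenvectors of $\Delta_\varphi$ span $L^2(A)$, and the vectors of $L^2(M^\circ)$ have continuous spectral measure. The latter property passes to every elementary tensor with such a factor. The weakly closed span of $M^\circ+M^\circ M^\circ$ is an ideal of $M$, and this ideal is $M_\na$.

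An \emph{atom} is a central projection $z\in A$ such that $Az$ is a type I factor. On $Az$ we have $\varphi=\Tr(h\,\cdot)$ with $h$ diagonalizable. We write $d(z)=\min\{1,\Tr(h^{-1})\}$ and call $z$ \emph{heavy} if $d(z)<1$. Let $z_l$ be the complement of the sum of the heavy atoms.

A minimal projection $p$ of $M_\varphi$ is minimal in $A$. Indeed, an eigenoperator in $pMp$ is a multiple of a unitary of $pMp$, so it has eigenvalue $1$. Thus $M_\varphi$ is diffuse away from the atoms. We can therefore write $1=\sum p_i$ with $p_i\in\PP(M)$, where each $p_i$ either is a rank one eigenprojection under an atom, or is orthogonal to all atoms and has weight at most $1$. Such a partition is called \emph{adapted}.

From now on, stabilizations may be taken with respect to any fixed countable group $G\supseteq G(\varphi)$. Note that stabilizing twice gives the same pair as stabilizing once.

\begin{lem}\label{stable}
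If a projection $p\in M_\varphi$ has central support $1$ in $A$, then $\widehat{pMp}\simeq\widehat M$. The isomorphism is compatible with the identifications of the centers of the almost periodic parts with $Z(A)$.
\end{lem}
\begin{proof}
For $g\in G$, the shift $u_g$ on $\ell^2(G)\otimes\ell^2$ has eigenvalue $g$. If $x\in M$ has eigenvalue $g$, then $x\otimes u_g^*$ lies in the centralizer of $\widehat\varphi$. Hence $p\otimes1$ has central support $1$ in this centralizer. It is properly infinite there, so it is equivalent to $1$.
\end{proof}

\subsection{Adjoining circular elements}

Let $(P,\varphi)$ be strictly semifinite. An \emph{edge} is a triple $(p,q,\lambda)$ with $p,q\in\PP(P)$ and $\lambda>0$. For a countable family $\EE$ of edges $(p_i,q_i,\lambda_i)$, let $P[\EE]$ be generated by $P$ and a $P$-valued circular family $c_i=p_ic_iq_i$ in the sense of \cite{Shl99}. Its only nonzero $P$-valued cumulants are
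\begin{equation}\label{cov}
E_P(c_i^*xc_i)=\varphi(p_ixp_i)\,q_i,\qquad E_P(c_ixc_i^*)=\lambda_i\varphi(q_ixq_i)\,p_i\qquad(x\in P).
\end{equation}
One can realize $c_i$ as a multiple of $p_iy_iq_i$, where $y_i$ is a generalized circular element \cite{Shl97} free from the corner of $P$ by $p_i\vee q_i$. Thus $E_P$ is faithful, and $c_i$ has eigenvalue $\lambda_i$. Rescaling $\varphi$ only rescales the $c_i$.

Write $\EE\sim\EE'$ if $P[\EE]\simeq P[\EE']$ by an isomorphism fixing $P$ pointwise. Write $\infty(p,q,\lambda)$ for countably many copies of an edge. The following rules are consequences of \eqref{cov}.
\begin{enumerate}[(E1)]
\item $P[\EE\sqcup\EE']=P[\EE][\EE']=P[\EE]*_PP[\EE']$. In particular, $\sim$ respects disjoint unions. If $P_0\subseteq P$ has a weight preserving expectation and contains all $p_i,q_i$, then $P[\EE]=P*_{P_0}P_0[\EE]$.
\item If a projection $r\in P_\varphi$ dominates all $p_i,q_i$, then $rP[\EE]r=(rPr)[\EE]$.
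\item If $p=\sum p_k$ in $P_\varphi$, then $(p,q,\lambda)\sim\bigsqcup_k(p_k,q,\lambda)$, and likewise in the second entry. Use the elements $p_kc$.
\item Let $v\in P$ be a partial isometry with eigenvalue $\mu$. If $v^*v=p$, then $(p,q,\lambda)\sim(vv^*,q,\lambda\mu)$. If $v^*v=q$, then $(p,q,\lambda)\sim(p,vv^*,\lambda/\mu)$. Use multiples of $vc$ and $cv^*$.
\end{enumerate}

\begin{lem}\label{merge}
Let $L\subseteq P_\varphi$ be a type II factor, not necessarily with the same unit. Let $(q_k)$ and $(q'_l)$ be countable families in $L\cap\PP(P)$ with the same total weight, possibly infinite. Then $\bigsqcup_k(p,q_k,\lambda)\sim\bigsqcup_l(p,q_l',\lambda)$. The same holds in the first entry.
\end{lem}
\begin{proof}
The weights define two partitions of an interval. Split the edges according to a common refinement by (E3), and match the pieces by (E4).
\end{proof}

If $\varphi$ is a state, then $P[\infty(1,1,1)]=P*\LF$ and $P[\bigsqcup_{g\in G}\infty(1,1,g)]=P*T_G$. By \cite{Shl97}, the centralizer of $T_G$ is a II$_1$ factor and its point spectrum is $G$. A free product of $T_G$ with countably many copies of $T_G$, $\LF$ or $L(\ZZ)$ is again $T_G$. Put $\TT=T_G\bar\otimes B(\ell^2)$, with the weight $\varphi\otimes\Tr$, and put $e=1\otimes e_{11}$.

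\begin{lem}\label{T}
Let $q,q'\in\PP(\TT)$.
\begin{enumerate}[(1)]
\item If $\varphi(q')=g\varphi(q)$ with $g\in G$, there is a partial isometry from $q$ to $q'$ with eigenvalue $g$.
\item $q\TT q\simeq T_G$. Hence $\TT$ has automorphisms scaling the weight by any $t>0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The centralizer is a factor, so a maximal partial isometry with eigenvalue $g$ from a subprojection of $q$ to a subprojection of $q'$ exhausts one of them. Comparing weights, it exhausts both.

(2) Let $L=\LF\bar\otimes B(\ell^2)$. By (E2), $\TT\simeq L[\bigsqcup_g\infty(e,e,g)]$, and we may assume $q\in L$. By Lemma \ref{merge} we can replace $e$ by $q$ in these edges. Then $q\TT q\simeq qLq*T_G\simeq T_G$, since $qLq\simeq\LF$ \cite{Rad92}.
\end{proof}

Let $P_G$ be the subalgebra of $P$ generated by the eigenoperators with eigenvalues in $G$.

\begin{lem}\label{swallow}
Suppose that $P$ contains $\TT$, with its weight, as a modular invariant subalgebra, possibly non-unital. Let $\EE=\bigsqcup_k\infty(r_k,e,1)$. Let $\EE'$ be a countable family of edges $(s,e',1)$, where $e'\in\PP(\TT)$ and $s$ lies under the central support of $\bigvee r_k$ in $P_G$. Then $\EE\sqcup\EE'\sim\EE$.
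\end{lem}
\begin{proof}
The family $\EE$ is a countable union of copies of itself. By Lemma \ref{merge} it therefore suffices to treat $\EE'=\infty(s,e,1)$. By maximality, $s$ is a sum of projections $vv^*$, where $v$ has an eigenvalue $g\in G$ and $v^*v\le r_k$ for some $k$. By (E4) and Lemmas \ref{T} and \ref{merge},
\[
\infty(vv^*,e,1)\sim\infty(v^*v,e,g^{-1})\sim\infty(v^*v,e,1).
\]
The last family is absorbed by $\infty(r_k,e,1)$, by (E3).
\end{proof}

\section{Free Poisson algebras as corners}

Let $\varphi$ be strictly semifinite, and write $1=\sum p_i$ with $p_i\in\PP(M)$. Put $\widetilde M=M\oplus\CC e$ and $\widetilde A=A\oplus\CC e$, with $\varphi(e)=1$. Define
\[
\NN=\widetilde M\big[\textstyle\bigsqcup_i(p_i,e,1)\big],\qquad \NN_0=\widetilde A\big[\bigsqcup_i(p_i,e,1)\big].
\]
By (E1), $\NN=\widetilde M*_{\widetilde A}\NN_0$.

\begin{prop}\label{corner}
The assignment $Y(x)\mapsto c_i^*xc_j$, $x\in p_iMp_j$, gives $\Gamma(M,\varphi)\simeq e\NN e$. It carries the almost periodic part $\Gamma_0=\Gamma(A,\varphi)$ onto $e\NN_0e$.
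\end{prop}
\begin{proof}
The two families generate the respective algebras, so we compare moments. The expectation of $c_{i_1}^*x_1c_{j_1}\cdots c_{i_n}^*x_nc_{j_n}$ is a sum over noncrossing pairings of the $2n$ circular elements. These correspond to the noncrossing partitions of $\{1,\dots,n\}$. A block $k_1<\dots<k_s$ pairs the element to the right of $x_{k_u}$ with the one to the left of $x_{k_{u+1}}$, and pairs the two outer elements. By \eqref{cov}, the block contributes $\varphi(x_{k_1}\cdots x_{k_s})$. This is the required free cumulant. The same argument applies to $A$, and the eigenvectors of $\Delta_\Omega$ span $\FF_0:=\FF(L^2(A))$.
\end{proof}

Recall that the free Poisson law of rate $s$ has an atom of mass $\max\{0,1-s\}$ at $0$ and no other atom. For an edge $(p,q,1)$ with $p\perp q$, the proposition shows that $c^*c$ is a multiple of a free Poisson variable of rate $\varphi(p)/\varphi(q)$ in the $q$-corner. In particular, the left and right supports of $c$ have weight $\min\{\varphi(p),\varphi(q)\}$.

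\begin{lem}\label{defect}
Suppose $(p_i)$ is adapted, and let $f$ be the central support of $e$ in $\NN_0$. If $q\in\PP(M)$ is a minimal projection of $A$ under an atom $z$, then $\varphi(fq)=d(z)\varphi(q)$. Moreover, $f\ge z_l$.
\end{lem}
\begin{proof}
The join of $e$ and the range projections of the elements $xc_i$, $x\in A$, commutes with all generators of $\NN_0$. So it equals $f$. If $\varphi(p_i)\le1$, then $c_i$ has range $p_i$, and $p_i\le f$.

Let $p_j$ run over the members of the partition under $z$, and put $h_j=\varphi(p_j)$. Choose matrix units $v_j\in A$ from $p_j$ to $q$, and put $u_j=v_jc_j$. Then $fq$ is the join of the ranges of the $u_j$. We have $E_{\widetilde A}(u_j^*u_j)=h_je$ and $E_{\widetilde A}(u_ju_j^*)=q$. Hence the elements $u_ju_j^*/h_j$ are freely independent in $q\NN_0q$ and have free Poisson laws of rates $1/h_j$. Rates add under free sums, so the join of their supports has normalized weight $\min\{1,\sum_j1/h_j\}=d(z)$. If $d(z)=1$, it follows that $z\le f$.
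\end{proof}

\section{Isomorphisms of free Poisson algebras}

Throughout this section $\varphi$ is strictly semifinite.

\subsection{Free absorption}

\begin{prop}\label{absorb}
Suppose $\varphi(1)\ge1$ and $M_\varphi\ne\CC$, and put $\Gamma=\Gamma(M,\varphi)$. Then $\Gamma\simeq\Gamma*\LF\simeq\Gamma*T_{G(\varphi)}$. In particular, the centralizer of $\varphi_\Omega$ is a non-injective II$_1$ factor.
\end{prop}
\begin{proof}
Choose the partition with at least two members and with $\varphi(p_1)+\varphi(p_2)\ge1$. Put $D=\CC p_1\oplus\CC p_2\oplus\CC e$, and consider the tracial algebras
\[
\mathcal G=D[(p_1,e,1),(p_2,e,1)],\qquad\mathcal G'=\mathcal G[\infty(e,e,1)].
\]
Let $s_i$ be the range projection of $c_i$. In both algebras, $f=e+s_1+s_2$ is the central support of $e$, and $p_i-s_i$ is central with corner $\CC(p_i-s_i)$.

The algebra $e\mathcal Ge=\Gamma(\CC p_1)*\Gamma(\CC p_2)$ is a free product of two abelian algebras. Each is diffuse apart from at most one atom, and the masses of these atoms add up to at most $1$. By \cite[Theorem 4.6]{Dyk93}, $e\mathcal Ge$ is an interpolated free group factor. By \cite{Ope26}, it is isomorphic to $e\mathcal G'e=e\mathcal Ge*\LF$. Amplifying gives $f\mathcal G\simeq f\mathcal G'$. After a unitary conjugation this isomorphism fixes $e,s_1,s_2$, so $\mathcal G\simeq\mathcal G'$ by an isomorphism fixing $D$. By (E1), $\NN\simeq\NN[\infty(e,e,1)]$ by an isomorphism fixing $\widetilde M$. Taking $e$-corners gives $\Gamma\simeq\Gamma*\LF$. The claim about the centralizer follows, because $\LF$ has trivial relative commutant.

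Next put $P=\Gamma*\LF$, so that $\Gamma\simeq P[\infty(1,1,1)]$. Let $g$ be an eigenvalue of $\Delta_\varphi$. Then $\Gamma$ contains a nonzero partial isometry $v$ with eigenvalue $g$. Both $v^*v$ and $vv^*$ lie in the II$_1$ factor $\Gamma_{\varphi_\Omega}*\LF\subseteq P_\varphi$. By Lemma \ref{merge} and (E4), for every $\lambda>0$ we have over $P$
\[
\infty(1,1,\lambda)\sim\infty(v^*v,1,\lambda)\sim\infty(vv^*,1,g\lambda)\sim\infty(1,1,g\lambda).
\]
Hence $\infty(1,1,1)\sim\bigsqcup_{g\in G(\varphi)}\infty(1,1,g)$, and $\Gamma\simeq P*T_{G(\varphi)}\simeq\Gamma*T_{G(\varphi)}$.
\end{proof}

\subsection{A model depending only on the invariants}

Fix $G\supseteq G(\varphi)$ and an adapted partition. Identify $M$ with the corner of $\widehat M$ given by the rank one projection onto $\delta_1\otimes\delta_1$. Consider
\[
\mathcal V=(\widehat M\oplus\TT)\big[\textstyle\bigsqcup_i(p_i,e,1)\big].
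\]
By (E1) and (E2), its corner by $1_M+e$ is $\NN[\bigsqcup_g\infty(e,e,g)]$. So the $e$-corners of both $\mathcal V$ and $\mathcal V[\infty(e,e,1)]$ are $\Gamma(M,\varphi)*T_G$.

For each atom $z$, choose a minimal projection $q_z\le z\otimes1$ of $\widehat A$ in $\PP(\widehat M)$. Choose also $e_z\in\PP(\TT)$ with $\varphi(e_z)=d(z)\varphi(q_z)$. For $p_j\le z$, rule (E4) and Lemma \ref{T} give
\[
(p_j,e,1)\sim\big(q_z,e,\varphi(q_z)/\varphi(p_j)\big)\sim(q_z,e_j,1),\qquad\varphi(e_j)=\varphi(q_z)/\varphi(p_j).
\]
The total weight of the $e_j$ is $\varphi(q_z)\Tr(h^{-1})$. Hence Lemma \ref{merge} yields
\begin{equation}\label{atom}
\textstyle\bigsqcup_{p_j\le z}(p_j,e,1)\sim(q_z,e_z,1)\sqcup\EE_z,
\end{equation}
where $\EE_z$ consists of edges $(q_z,e',1)$ with $e'\in\PP(\TT)$, and $\EE_z$ is empty if $z$ is heavy.

Choose any partition $z_l\otimes1=\sum r_k$ with $r_k\in\PP(\widehat M)$, and put
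\[
\mathcal U(M,\varphi)=(\widehat M\oplus\TT)\Big[\infty(e,e,1)\ \sqcup\ \bigsqcup_k\infty(r_k,e,1)\ \sqcup\bigsqcup_{z\text{ heavy}}(q_z,e_z,1)\Big].
\]

\begin{prop}\label{model}
For all these choices, $e\,\mathcal U(M,\varphi)e\simeq\Gamma(M,\varphi)*T_G$.
\end{prop}
\begin{proof}
By Lemma \ref{defect}, the central support of $e$ in $\mathcal V_G$ dominates $z_l\otimes1$. Applying Lemma \ref{swallow} over $\mathcal V$, we can add all the edges $\infty(r_k,e,1)$ to $\mathcal V[\infty(e,e,1)]$ without changing it. Now view all edges over $\widehat M\oplus\TT$. By the same lemma, the new edges absorb every $(p_i,e,1)$ with $p_i\le z_l$. The remaining edges $(p_i,e,1)$ are converted by \eqref{atom}.
\end{proof}

\begin{cor}\label{iso}
Let $\psi$ be a strictly semifinite weight on $N$ with $G(\psi)\subseteq G$. Let $\beta:\widehat M\to\widehat N$ be an isomorphism with $\widehat\psi\circ\beta=t\widehat\varphi$ and $\beta(d_\varphi)=d_\psi$. Then $\Gamma(M,\varphi)*T_G$ and $\Gamma(N,\psi)*T_G$ are stably isomorphic. If $t=1$, they are isomorphic in a state preserving way.
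\end{cor}
\begin{proof}
Let $\gamma$ be an automorphism of $\TT$ scaling the weight by $t$, with $\gamma=\mathrm{id}$ if $t=1$. Then $\beta\oplus\gamma$ carries the edges defining $\mathcal U(M,\varphi)$ to a permissible choice of edges for $\mathcal U(N,\psi)$, except that $e$ is replaced by $\gamma(e)$. This occurs only in families of infinite multiplicity, where it is harmless by Lemma \ref{merge}. We obtain an isomorphism $\mathcal U(M,\varphi)\to\mathcal U(N,\psi)$ which scales the weight by $t$ and sends $e$ to $\gamma(e)$. Finally, $e$ and $\gamma(e)$ lie in the factor $\TT$.
\end{proof}

\subsection{Almost periodic weights on injective algebras}

We need the following case of the classification of Sutherland and Takesaki \cite{ST85}; see also \cite{Cha23}. Let $R_{0,1}$ be the injective II$_\infty$ factor. Consider two actions of a countable abelian group on $L^\infty(\Sigma)\bar\otimes R_{0,1}$ which induce the same ergodic action on $\Sigma$. Suppose that they scale the traces of the fibers by the same cocycle, and that their isotropy groups act outerly on the fibers. Then they are cocycle conjugate.

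\begin{lem}\label{cartan}
If $M$ is injective and $\varphi$ is almost periodic, then the centralizer $B$ of $\widehat\varphi$ contains a Cartan subalgebra of $\widehat M$.
\end{lem}
\begin{proof}
By disintegration over the center and measurable selection, we may assume that $M$ is a factor. The algebra $\widehat M$ is generated by $B$ and the shifts $u_g$. The action $\alpha_g=\operatorname{Ad}u_g$ scales the trace of $B$ by $g$ and is ergodic on $Z(B)=L^\infty(\Sigma)$.

A Cartan subalgebra $C$ of $B$ is maximal abelian in $\widehat M$. Indeed, suppose that a partial isometry $v$ with eigenvalue $g$ commutes with $C$. Then $v^*v=vv^*\in C$, and cutting by projections of finite weight in $C$ gives $g=1$. It therefore suffices to find $C$ such that every $\alpha_g(C)$ is unitarily conjugate to $C$ in $B$.

If $B$ is of type I, take $C=Z(B)\bar\otimes\ell^\infty$. Otherwise $B=L^\infty(\Sigma)\bar\otimes R_{0,1}$. Let $s(g,x)$ be the factor by which $\alpha_g$ scales the trace of the fiber over $x$. The continuous core of a III$_1$ Krieger factor provides an action $(\gamma_s)_{s>0}$ on $R_{0,1}$ such that $\gamma_s$ scales the trace by $s$ and preserves a Cartan subalgebra $C_0$. Let $\alpha'_g$ act on $\Sigma$ as $\alpha_g$ does, and on the fiber over $x$ by $\gamma_{s(g,x)}$. On isotropy groups $s(g,x)=g$, so these groups act outerly for both actions. Thus $\alpha$ is cocycle conjugate to $\alpha'$, which preserves $L^\infty(\Sigma)\bar\otimes C_0$.
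\end{proof}

\begin{lem}\label{tower}
Let $\omega$ be an almost periodic state on an injective algebra $P$, and suppose that $P_\omega$ contains a Cartan subalgebra of $P$. Then $P$ is generated by an increasing sequence of modular invariant subalgebras $F_n$, each a direct sum of matrix algebras.
\end{lem}
\begin{proof}
By \cite{CFW81}, $P$ is the algebra of an equivalence relation on a probability space $\Sigma$ which is an increasing union of finite relations $\mathcal R_n$. The modular operator is multiplication by the Radon--Nikodym cocycle, so this cocycle takes countably many values. Fix a Borel linear order on $\Sigma$ and an increasing generating sequence of finite partitions $\mathcal Q_n$.

Define inductively the \emph{type} of an $\mathcal R_n$-class $x_1<\dots<x_m$. It records $m$, the values of the cocycle on the pairs $(x_i,x_j)$, the cells of $\mathcal Q_n$ containing the $x_i$, and the $\mathcal R_{n-1}$-subclasses together with their types. There are countably many types. Each non-null type gives a system of matrix units consisting of eigenoperators, where $e_{ij}$ sends $x_j$ to $x_i$. Let $F_n$ be generated by these systems. By construction $F_{n-1}\subseteq F_n$, and the union generates $P$.
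\end{proof}

\begin{prop}\label{ap}
If $M$ is injective, $\varphi$ is almost periodic and $G(\varphi)\subseteq G$, then $\Gamma(M,\varphi)*T_G\simeq T_G$.
\end{prop}
\begin{proof}
The conclusion passes to countable direct sums, since these become free products.

a) Let $M$ be a type I factor, and use \eqref{atom} with $z=1$. If $\EE_z$ is nonempty, then the circular element of $(q_z,e_z,1)$ has range $q_z$. Once it is adjoined, $\infty(e,e,1)$ absorbs $\EE_z$ by Lemma \ref{swallow}. By (E2) and Lemma \ref{merge}, $\Gamma(M,\varphi)*T_G$ is therefore the $e$-corner of
\[
\mathcal W=(\CC q_z\oplus\TT)[(q_z,e_z,1)\sqcup\infty(e_z,e_z,1)].
\]
Since $\varphi(e_z)\le\varphi(q_z)$, we have $e_z\mathcal We_z\simeq e_z\TT e_z*L(\ZZ)*\LF\simeq T_G$. The corner of $\mathcal W$ by $1_\TT$ is the infinite amplification of this algebra. Lemma \ref{T} gives $e\mathcal We\simeq T_G$.

b) Let $(P,\omega)$ and $F_n$ be as in Lemma \ref{tower}, with $G(\omega)\subseteq G$. We claim that $P*T_G\simeq T_G$. By a),
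\[
F_n*T_G\simeq F_n*L(\ZZ)*T_G\simeq\Gamma(F_n,\omega)*T_G\simeq T_G .
\]
Any two state preserving embeddings of $F_n$ into $T_G$ with modular invariant ranges are conjugate by a unitary in the centralizer. To see this, match one minimal eigenprojection from each summand inside the centralizer, which is a factor, and extend by matrix units. Hence $F_{n+1}*T_G\simeq F_n*T_G$ by an isomorphism fixing $F_n$.

Put $P_n=F_n*T_G^{*n}\subseteq P*T_G^{*\infty}$. Then, by an isomorphism fixing $P_n$,
\[
P_{n+1}=P_n*_{F_n}(F_{n+1}*T_G)\simeq P_n*_{F_n}(F_n*T_G)=P_n*T_G.
\]
Passing to the limit gives $P*T_G\simeq P_1*T_G^{*\infty}\simeq T_G$.

c) By a), we may assume that $M$ has no atoms. Then the Cartan subalgebra $C\subseteq\widehat M$ of Lemma \ref{cartan} is diffuse, and $\widehat\varphi$ is semifinite on it. After decomposing $M$ into a direct sum, we may assume that some projection $p\in C$ has central support $1$ and weight $1/k$, with $k$ an integer. The pair $(P,\omega)=(p\widehat Mp\otimes M_k(\CC),\widehat\varphi\otimes\Tr)$ is as in b). It has the same stabilization as $M$ by Lemma \ref{stable}, and both defects are $1$. By Corollary \ref{iso} and b),
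\[
\Gamma(M,\varphi)*T_G\simeq P*L(\ZZ)*T_G\simeq T_G.\qedhere
\]
\end{proof}

\section{Rigidity of the vacuum state}

In this section the weight is arbitrary.

\begin{prop}\label{state}
Let $\varphi$ be an n.s.f.\ weight on an injective algebra $M$. Let $\omega$ be a faithful normal state on $\Gamma=\Gamma(M,\varphi)$ with non-injective centralizer. Then there are $\lambda>0$ and a nonzero partial isometry $v\in\Gamma$ such that $v^*v\in\Gamma_{\varphi_\Omega}$, $vv^*\in\Gamma_\omega$, and $\omega(vxv^*)=\lambda\varphi_\Omega(x)$ for $x\in v^*v\Gamma v^*v$.
\end{prop}
\begin{proof}
Put $u_t=[D\omega:D\varphi_\Omega]_t$ and $W_t=u_t\Delta_\Omega^{it}$. Let $\mathrm m_t$ be an invariant mean which is a limit of averages over intervals $[-L,L]$.

Suppose that $W$ has an eigenvector, with eigenvalue $\lambda^{it}$. For suitable $x\in\Gamma$, the element $y=\mathrm m_t(\lambda^{-it}u_t\sigma_t^{\varphi_\Omega}(x))$ is nonzero, since $y\Omega$ is the projection of $x\Omega$ onto the eigenspace. It satisfies $u_t\sigma_t^{\varphi_\Omega}(y)=\lambda^{it}y$, so its polar part is the required $v$. We now assume that $W$ has no eigenvector and prove that $\Gamma_\omega$ is injective.

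a) We first place a weakly dense subalgebra of $\Gamma$ inside a nuclear $C^*$-algebra. Choose $x_k\in\mathfrak m_\varphi^+$ such that the $X(x_k)$ generate $\Gamma$, and choose $\varepsilon_k>0$ with $a=\sum\varepsilon_kx_k\in\mathfrak m_\varphi^+$. The projections $p_n=1_{(1/n,\infty)}(a)$ have finite weight. Write $x_k=a^{1/2}y_ka^{1/2}$ with $y_k\in M$. Since $p_n$ commutes with $a^{1/2}\in\mathfrak n_\varphi$, we get $p_nx_kp_n\to x_k$ both strongly and in $H$. So the sets $X(p_nMp_n)$ generate $\Gamma$.

An injective algebra is approximately finite dimensional, and the approximating subalgebras can be taken to contain a given finite dimensional subalgebra \cite{Con76}, \cite[Chapter XVI]{Tak03}. Applying this successively in the corners $p_nMp_n$, we find a unital AF algebra $C\subseteq M$ containing all $p_n$, such that $p_nCp_n$ is weakly dense in $p_nMp_n$. Let
\[
\mathcal O=C^*(1,\ell(H),\Lambda(C)).
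\]
Then $\Gamma_c=\Gamma\cap\mathcal O$ is weakly dense in $\Gamma$. The algebra $\mathcal O$ is a quotient of the Toeplitz--Pimsner algebra of the correspondence $H\otimes(C\oplus\CC)$ over $C\oplus\CC\cong\Lambda(C)+\CC1$. It is therefore nuclear \cite[Section 4.6]{BO08}.

b) Define a unital completely positive map on $\mathcal O$ by $\Upsilon(T)=\mathrm m_t(W_t^*TW_t)$. Let $P_\Omega$ be the projection onto $\CC\Omega$. If $T$ is one of $\ell(\xi)$, $\ell(\xi)^*$, $\Lambda(x)$, then
\[
(1-P_\Omega)[T,X_r(\eta)](1-P_\Omega)=0 .
\]
Also $W_tX_r(\eta)W_t^*=X_r(\Delta_\varphi^{it}\eta)$. So for a word $T$ in these generators, $[T,W_tX_r(\eta)W_t^*]$ is a finite sum of terms $K_tP_\Omega T'$ and $T'P_\Omega K_t$. Here $T'$ is independent of $t$, and $K_t$ is uniformly bounded.

Each matrix coefficient of $[W_t^*TW_t,X_r(\eta)]$ is thus dominated by a finite sum of functions $|\langle\xi,W_t\zeta\rangle|$. These have mean zero by Wiener's theorem. Hence $\Upsilon(T)\in\Gamma$. Since $\Upsilon(T)$ commutes with $W$, it lies in $\Gamma_\omega$. On $\Gamma_c$, the map $\Upsilon$ agrees with the normal expectation onto $\Gamma_\omega$.

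c) Extend $\Upsilon$ normally to the injective algebra $\mathcal O^{**}$. The normal surjection $\Gamma_c^{**}\to\Gamma$ has a normal homomorphic section $j:\Gamma\to\Gamma_c^{**}\subseteq\mathcal O^{**}$. By b) and normality, $\Upsilon\circ j$ is the identity on $\Gamma_\omega$. So $\Gamma_\omega$ is injective.
\end{proof}

\section{Recovering the weight}

\subsection{Equivariant maps into injective algebras}

Let $\varphi$ be any n.s.f.\ weight on $M$. Put $M_s=z_sMz_s$, and let $A$ be its almost periodic part. We distinguish three kinds of \emph{letters} $x\in\mathfrak A$:
\begin{enumerate}[(i)]
\item finitely supported elements of $A$;
\item finitely supported elements of $M_s^\circ$;
\item elements with $z_sx=0$ or $xz_s=0$.
\end{enumerate}
The letters span a dense subspace of $H$. Those of kinds (ii) and (iii) have continuous spectral measure.

\begin{lem}\label{kill}
Let $\omega$ be a faithful normal state on an injective algebra $Q$. Let $S:\Gamma(M,\varphi)\to Q$ be normal and completely positive, with $S\circ\sigma_t^{\varphi_\Omega}=\sigma_t^\omega\circ S$. Then $S$ vanishes on every Wick word containing two letters of kind (ii) or one letter of kind (iii).
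\end{lem}
\begin{proof}
Extend $S$ to a completely positive map $B(\FF)\to Q$ by injectivity. After averaging with an invariant mean on the discrete group $\RR$, we may assume that the extension is still equivariant. Then $\rho=\omega\circ S$ is invariant under $\operatorname{Ad}\Delta_\Omega^{it}$.

Let $\zeta\in H^{\otimes n}$ have continuous spectral measure. For every $k$, there are $k$ translates $\zeta_j=\Delta_\Omega^{it_j}\zeta$ so close to orthogonal that $\|\sum_j\ell(\zeta_j)\ell(\zeta_j)^*\|\le2\|\zeta\|^2$. Hence $\rho(\ell(\zeta)\ell(\zeta)^*)=0$. By faithfulness of $\omega$ and the Schwarz inequality,
\[
S(\ell(\zeta)T)=S(T\ell(\zeta)^*)=0\qquad(T\in B(\FF)).
\]
So a term of \eqref{wick} survives only if all the letters inside its creation and annihilation operators are of kind (i). This settles the words with two letters not of kind (i).

It remains to treat $\Psi(\alpha\otimes x\otimes\alpha')$, where $x$ is of kind (iii) and all other letters are of kind (i). Taking adjoints, we may assume $z_sx=0$. The only surviving term has the form $\ell(\alpha)\Lambda(x)T$. Let $\alpha^*$ be the reversed tensor of adjoints. Since $xx^*$ is again of kind (iii),
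\[
\rho(\ell(\alpha)\Lambda(xx^*)\ell(\alpha)^*)=\rho(\Psi(\alpha\otimes xx^*\otimes\alpha^*))=0.
\]
The last equality holds because $\rho$ is normal and invariant on $\Gamma(M,\varphi)$, and the word has continuous spectral measure. The Schwarz inequality now gives $S(\ell(\alpha)\Lambda(x)T)=0$.
\end{proof}

Now let $\varphi$ be strictly semifinite. Identify $\Gamma=\Gamma(M,\varphi)$ with $e\NN e$, using an adapted partition. Write $E=E_{\widetilde A}$, $E_0=E_{\NN_0}$ and $x^\circ=x-E(x)$. Fix a nonzero projection $r\in\Gamma_{\varphi_\Omega}$. The algebra $r\Gamma r$ is the weakly closed span of $r\Gamma_0r$ and the reduced words
\[
a_0m_1a_1\cdots m_na_n,\qquad m_j\in M^\circ,\quad a_0\in r\NN_0,\quad a_n\in\NN_0r,\quad a_1,\dots,a_{n-1}\in\NN_0\cap\ker E .
\]
Words of different lengths $n$ are orthogonal. Let $P_0$ be the projection onto $L^2(r\Gamma_0r)$, and let $P_1$ be the projection onto the closed span $\XX$ of the words of length one. Let $\XX_\alg$ be the span of the words $ama'$ in which $a,a'$ are eigenoperators and $m$ is entire and finitely supported. Then $\XX_\alg\Omega$ is dense in $\XX$.

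Induction on \eqref{rec} shows that a Wick word with exactly one letter of kind (ii) lies in the span of $\Gamma_0Y(M^\circ)\Gamma_0$. Here we use that $M^\circ$ is an $A$-bimodule on which $\varphi$ vanishes. By Proposition \ref{corner},
\begin{equation}\label{chaos}
r\big(\FF_0\otimes L^2(M^\circ)\otimes\FF_0\big)r\subseteq\XX .
\end{equation}

For a second pair $(N,\psi)$, we mark the corresponding objects with primes. A \emph{corner isomorphism} is an isomorphism $\theta:r\Gamma r\to r'\Gamma'r'$, where $r,r'$ are nonzero projections in the centralizers of the vacuum states, such that $\psi_\Omega\circ\theta=t\varphi_\Omega$ for some $t>0$. It intertwines the modular groups, so it preserves the almost periodic parts.

\begin{lem}\label{first}
Let $M$ be injective, $\varphi$ strictly semifinite and $\psi$ arbitrary. For a corner isomorphism $\theta$ and $y\in\XX_\alg$,
\[
\theta(y)\Omega\in\FF_0'\otimes L^2(N_s^\circ)\otimes\FF_0'.
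\]
\end{lem}
\begin{proof}
Let $y=ama'$ with $m\in pMp$ and $p\in\PP(M)$. Put $v_1=ap$ and $v_2=a'^*p$, and let $\lambda_1,\lambda_2$ be their eigenvalues. The map
\[
S:\Gamma'\to M_2(pMp),\qquad S(w)=\big[E_{\widetilde M}\big(v_i^*\,\theta^{-1}(r'wr')\,v_j\big)\big]_{i,j},
\]
is normal and completely positive. It is equivariant for the modular group of $\varphi\otimes\Tr(\operatorname{diag}(\lambda_1,\lambda_2)\,\cdot)$. By the KMS condition, $\langle\theta(y)\Omega,w\Omega\rangle$ is a constant multiple of $\varphi(m^*S(w)_{12})$. So $\theta(y)\Omega$ is orthogonal to all the words in Lemma \ref{kill}. It is also orthogonal to $\FF_0'$, because it has continuous spectral measure.
\end{proof}

\subsection{Reconstruction}

\begin{prop}\label{recover}
Let $M,N$ be injective and $\varphi,\psi$ strictly semifinite, and let $G$ contain $G(\varphi)$ and $G(\psi)$. Let $\theta$ be a corner isomorphism with constant $t$, where $r$ and $r'$ have central support $1$ in $\Gamma_0$ and $\Gamma_0'$. Then there is an isomorphism $\beta:\widehat M_\na\to\widehat N_\na$ with $\widehat\psi\circ\beta=t\widehat\varphi$. If $\Gamma_0$ and $\Gamma_0'$ are factors, it can be chosen with $\beta(d_\varphi)=d_\psi$.
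\end{prop}
\begin{proof}
Multiplying the weight of $\NN$ by $t$, we may assume that $\theta$ preserves the weights. Let $U$ be the induced unitary. We have $UP_0=P_0'U$. Lemma \ref{first} and \eqref{chaos}, applied to $\theta$ and to $\theta^{-1}$, give $UP_1=P_1'U$. We will build an amplification of $M_\na$ whose structure is determined by $P_0$, $P_1$ and $r\Gamma r$.

\smallskip
\emph{Step 1: the algebra $\BB$.} Let $e_M$ be the Jones projection of $\widetilde M\subseteq\NN$. The basic construction carries a weight $\widetilde\varphi$ with $\widetilde\varphi(xe_My)=\varphi(xy)$ and modular group $\operatorname{Ad}\Delta^{it}$ \cite{ILP98}. Let $\mathcal C$ be the weakly closed span of $\NN_0M_\na e_M\NN_0$. It is a von Neumann algebra whose unit is the projection onto the closure of $\NN_0M_\na$ in $L^2(\NN)$. The weight $\widetilde\varphi$ is strictly semifinite on it. Its almost periodic part is spanned by $\NN_0(A\cap M_\na)e_M\NN_0$ and has point spectrum in $G$.

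Put $\BB=r\mathcal Cr$. Both $\BB$ and $M_\na e_M\simeq M_\na$ are corners of $\mathcal C$ by projections in the centralizer. Both projections have central support $1$ in $\mathcal C^\ap$. For $\BB$, this holds because $r\NN_0z\ne0$ for every nonzero $z\in Z(A)$. By Lemma \ref{stable},
\begin{equation}\label{B}
\widehat\BB\simeq\widehat M_\na .
\end{equation}
In particular, $\BB$ is generated by $\BB^\circ$, which is the weakly closed span of the elements $ame_Ma'$ with $ama'\in\XX_\alg$. Let $\eta$ be the GNS map of $\widetilde\varphi$. Comparing inner products shows that $V(ama'\Omega)=\eta(ame_Ma')$ defines a unitary $V:\XX\to L^2(\BB^\circ)$.

For $y\in r\Gamma r$, put $b(y)=1_\BB(y-E_0(y))1_\BB$. This map is normal, $*$-preserving and equivariant. For $a''\in r\NN_0$ and $x\in M_\na$ we have
\[
ama'\cdot a''x=am(a'a'')^\circ x+amE(a'a'')x,
\]
and the first term is orthogonal to $\NN_0\widetilde M$. Thus $b(ama')=ame_Ma'$. Reduced words of length at least two map $\NN_0\widetilde M$ into its orthogonal complement, so $b$ kills them. By the Kaplansky density theorem and the closedness of $\eta$, we get $b(y)\in\BB^\circ$ and
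\[
\eta(b(y))=VP_1y\Omega\qquad\text{for all }y\in r\Gamma r.
\]

\smallskip
\emph{Step 2: two identities.} Let $\mathcal D$ be the $*$-invariant space of entire elements $y\in r\Gamma r$ with $y\Omega\in\XX$. Write $F=E_{\BB^\ap}$. We claim that for $y,y_1,y_2\in\mathcal D$ and $\zeta,\zeta'\in\XX$,
\begin{align}
\langle V\zeta',b(y)V\zeta\rangle&=\langle\zeta',y\zeta\rangle,\label{I1}\\
\langle V\zeta',F(b(y_1)b(y_2))V\zeta\rangle&=\langle\zeta',E_0(y_1y_2)\zeta\rangle-\langle y_1^*\zeta',(1-P_0-P_1)y_2\zeta\rangle.\label{I2}
\end{align}
First let $y_j=a_jm_ja_j'$ be words in $\XX_\alg$, and let $\zeta=y_3\Omega$. Then
\begin{align*}
y_2y_3&=a_2m_2(a_2'a_3)^\circ m_3a_3'+a_2\big(m_2E(a_2'a_3)m_3\big)a_3',\\
b(y_2)b(y_3)&=a_2\big(m_2E(a_2'a_3)m_3\big)e_Ma_3' .
\end{align*}
Comparing the components of length one gives \eqref{I1}. Next put $k=E(m_1E(a_1'a_2)m_2)$. Then $E_0(y_1y_2)=a_1ka_2'$ and $F(b(y_1)b(y_2))=a_1ke_Ma_2'$. Moreover,
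\[
P_1y_1(1-P_0-P_1)y_2\zeta=a_1k(a_2'a_3)^\circ m_3a_3'\Omega=E_0(y_1y_2)\zeta-a_1kE(a_2'a_3)m_3a_3'\Omega .
\]
This gives \eqref{I2}.

To pass to $\mathcal D$, fix $\zeta,\zeta'\in\XX_\alg\Omega$. Right multiplication by an entire element is bounded. So, by the KMS condition, both sides of \eqref{I1} are bounded functionals of $y\Omega$, and both sides of \eqref{I2} are bounded sesquilinear forms in $y_1^*\Omega$ and $y_2\Omega$. The identities therefore extend to $\mathcal D$, and then to all $\zeta,\zeta'\in\XX$.

\smallskip
\emph{Step 3: the isomorphism.} We have $\theta(\mathcal D)=\mathcal D'$, and the right sides of \eqref{I1} and \eqref{I2} are preserved by $\theta$ and $U$. Write $b_j=b(y_j)$ and $b_j'=b'(\theta(y_j))$ for $y_j\in\mathcal D$. For $k=F(b_1b_2)$,
\[
\langle\eta(k),\eta(F(b_3b_4))\rangle=\widetilde\varphi(k^*b_3b_4)=\langle\eta(\sigma_i(b_4)^*),k^*\eta(b_3)\rangle ,
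\]
and the last expression is computed by \eqref{I2}. Hence
\[
U_0:\eta(F(b_1b_2))\mapsto\eta(F'(b_1'b_2'))
\]
is a well defined isometry. These vectors are total in $L^2(\BB^\ap)$. Indeed, if $\xi\in L^2(\BB^\ap)$ is orthogonal to all of them, then $b_1^*\xi\in L^2(\BB^\circ)$ is orthogonal to $L^2(\BB^\circ)$ for every $b_1$. Since $b(\mathcal D)$ generates $\BB$, this forces $\xi=0$. The same holds for $\BB'$. Thus
\[
\widetilde U=U_0\oplus V'UV^*:L^2(\BB)\to L^2(\BB')
\]
is unitary.

Consider the blocks of $b_1$ with respect to $L^2(\BB^\ap)\oplus L^2(\BB^\circ)$. The first diagonal block is zero, and the second is given by \eqref{I1}. One off-diagonal block is $\eta(b_2)\mapsto\eta(F(b_1b_2))$. The other is the adjoint of the corresponding block of $b_1^*$. It follows that $\widetilde Ub_1\widetilde U^*=b_1'$, so $\beta_0=\operatorname{Ad}\widetilde U$ is an isomorphism of $\BB$ onto $\BB'$.

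This isomorphism intertwines the modular groups. It preserves the weights on the dense invariant $*$-algebra spanned by the products $b_1\cdots b_n$ with $n\ge2$. By \cite[Proposition 5.9]{PT73}, it preserves the weights. Stabilizing $\beta_0$ and using \eqref{B} gives $\beta$.

\smallskip
\emph{Step 4: the defect.} Let $\pi(x)=x1_\BB$ for $x\in r\Gamma_0r$. Since $b(xy)=\pi(x)b(y)$, we have $\beta_0\circ\pi=\pi'\circ\theta$. Let $z\in M_\na$ be an atom, and let $q\in\PP(M)$ be a minimal projection of $Az$. The corresponding summand of $\BB^\ap$ is $B(K)$, where $K=L^2(r\NN_0q)$.

For $a\in r\NN_0q$, the element $ae_Ma^*$ acts on $K$ as $|a\rangle\langle a|/\varphi(q)$, and its weight is $\varphi(aa^*)=\|\Delta^{1/2}a\|^2$. So the density of $\widetilde\varphi$ on $B(K)$ is $\varphi(q)\Delta|_K$.

The commutant of $r\Gamma_0r$ on $K$ is the opposite algebra of $fq\NN_0q$, with $f$ as in Lemma \ref{defect}. The operator $\Delta|_K$ is the spatial derivative of $\varphi|_{r\Gamma_0r}$ with respect to the restriction of $\varphi$ to this commutant \cite{Con80}. Therefore the density of $\widetilde\varphi$ equals $d\varphi/d\nu$ for a unique weight $\nu$ on the commutant, namely $\nu=\varphi/\varphi(q)$. By Lemma \ref{defect},
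\[
\nu(1)=\varphi(fq)/\varphi(q)=d(z).
\]
This describes $d(z)$ using only $\pi$, $\widetilde\varphi$ and $\varphi|_{r\Gamma_0r}$. All three are preserved by $\beta_0$ and $\theta$, so $\beta(d_\varphi)=d_\psi$.
\end{proof}

\section{Classification and examples}

\begin{proof}[Proof of the main theorem]
(1) The first assertion is Proposition \ref{absorb}. For the second, $pMp$ and $M$ have the same stabilization by Lemma \ref{stable}. Both defects equal $1$, because each atom contains a minimal eigenprojection under $p$, and its weight is at most $1$. Corollary \ref{iso} gives
\[
\Gamma(M,\varphi)\simeq\Gamma(M,\varphi)*T_G\simeq\Gamma(pMp,\varphi)*T_G\simeq(pMp,\varphi)*T_G.
\]

(3) Since $M$ is injective, Propositions \ref{absorb} and \ref{ap} give
\begin{equation}\label{final}
\Gamma(M,\varphi)\simeq\Gamma(M_\na,\varphi)*T_G .
\end{equation}
If (a) and (b) hold, the same formula holds for $N$. When $M_\na=0$, both algebras are $T_G$. Otherwise both are type III factors, and they are stably isomorphic by Corollary \ref{iso}. Hence they are isomorphic. If $t=1$, that corollary gives a state preserving isomorphism.

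Conversely, suppose that $\Gamma=\Gamma(M,\varphi)$ is isomorphic to $\Gamma'=\Gamma(N,\psi)$. The centralizer of $\varphi_\Omega$ is a non-injective II$_1$ factor. Transporting $\varphi_\Omega$ to $\Gamma'$ and applying Proposition \ref{state} there, we obtain a corner isomorphism $\theta:r\Gamma r\to r'\Gamma'r'$. If the given isomorphism preserves the vacuum states, we take it as $\theta$, with $r=r'=1$ and $t=1$.

We first show that $\psi$ is strictly semifinite. Choose partial isometries $w_k\in\Gamma_{\varphi_\Omega}$ with $w_k^*w_k\le r$ and $\sum w_kw_k^*=1$. The algebra $r\Gamma r$ is generated by $r\Gamma_0r$ and the elements $w_k^*c_i^*mc_jw_l\in\XX_\alg$. By Lemma \ref{first}, $r'\Gamma'r'\subseteq\Gamma(N_s,\psi)$.

Suppose $N_s\ne N$, and take a nonzero $x\in\mathfrak n_\psi\cap\mathfrak n_\psi^*$ in the corner complementary to $N_s$. Then $X(x)$ is centered and free from $\Gamma(N_s,\psi)$. So $r'X(x)r'$ is nonzero and orthogonal to $\Gamma(N_s,\psi)$, a contradiction. Thus $\psi$ is strictly semifinite.

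Since $\Gamma'$ is a factor, $\psi(1)\ge1$. If $N_\psi=\CC$, then $N^\ap=\CC$ and $\Gamma_0'$ is abelian, which contradicts $r'\Gamma_0'r'\cong r\Gamma_0r$. So Proposition \ref{absorb} applies to $\psi$, and both vacuum states have factorial centralizers. In particular, $\Gamma_0$ and $\Gamma_0'$ are factors, and passing to corners does not change the point spectra $G(\varphi)$ and $G(\psi)$. This proves (a). Condition (b) is Proposition \ref{recover}.

(2) If $\varphi$ is almost periodic, use \eqref{final}. For the converse, observe that the proofs of Proposition \ref{state} and Lemma \ref{kill} apply to a free Araki--Woods factor once the preservation operators are deleted; see also \cite{HSV19,BH16}. In that setting, a single letter with continuous spectral measure already forces $S$ to vanish on a Wick word. So an isomorphism with a free Araki--Woods factor yields a corner isomorphism, and the proof of Lemma \ref{first} gives $\XX=0$. By Step 1 of the proof of Proposition \ref{recover}, $M_\na=0$.
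\end{proof}

\begin{cor}\label{ergodic}
Let $\varphi,\psi$ be finite faithful normal weights on injective algebras $M,N\ne\CC$, with $M_\varphi=\CC$ and $N_\psi=\CC$. Then $\Gamma(M,\varphi)\simeq\Gamma(N,\psi)$ if and only if $(M,\varphi)\simeq(N,\psi)$.
\end{cor}
\begin{proof}
One implication is clear. For the other, apply Proposition \ref{recover} with $G=\{1\}$ and $r=r'=1$. It gives
\[
(M\bar\otimes B(\ell^2),\varphi\otimes\Tr)\simeq(N\bar\otimes B(\ell^2),\psi\otimes\Tr).
\]
Both centralizers equal $B(\ell^2)$. Cutting by a minimal projection gives the result.
\end{proof}

\begin{proof}[Proof of the corollary in the introduction]
Give each summand of $M^{\oplus n}\oplus\CC$ its state. By Proposition \ref{absorb},
\[
\Gamma(M^{\oplus n}\oplus\CC)\simeq(M,\varphi)^{*n}*L(\mathbf F_{n+1})*\LF\simeq(M,\varphi)^{*n}*\LF .
\]
The stabilization of the non almost periodic summand has a center of dimension $n$, which proves (1). For (2), take $n=1$. The main theorem gives an isomorphism $M\bar\otimes B(\ell^2)\to N\bar\otimes B(\ell^2)$ scaling the weights by some $t$. Minimal projections of the centralizers have weight $1$ on both sides. So $t=1$, and we conclude as in Corollary \ref{ergodic}.
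\end{proof}

\begin{eg}\label{eg}
Let $\omega$ be a faithful normal state with trivial centralizer on the injective III$_1$ factor $R_\infty$; see \cite{MV24} for existence. For $\alpha>0$, consider
\[
Q_\alpha=\Gamma(R_\infty\oplus\CC,\ \alpha\omega\oplus1)\simeq\Gamma(R_\infty,\alpha\omega)*L(\ZZ).
\]
Here $G$ is trivial, the non almost periodic summand is $(R_\infty,\alpha\omega)$, and the defect is $\min\{1,1/\alpha\}$. By the main theorem, the factors $Q_\alpha$ with $\alpha\le1$ are all isomorphic, although no two of them are isomorphic in a state preserving way. The factors $Q_\alpha$ with $\alpha\ge1$ are pairwise non-isomorphic. So the total intensity can be an isomorphism invariant. In the tracial injective case, by contrast, part (2) of the theorem shows that every free Poisson factor is $\LF$.
\end{eg}

\end{document}
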